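\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\N}{{\scriptscriptstyle\mathrm{N}}}
\newcommand{\Bimod}{\mathsf{Bimod}}
\newcommand{\CBimod}{\mathsf{C_2Bimod}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\fU}{\mathsf{U}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\asso}{\mathrm{asso}}
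\newcommand{\lid}{\mathrm{left}}
\newcommand{\rid}{\mathrm{right}}

\title{Reduction Commutes with Classical Limit:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Dippell, Esposito and Waldmann showed that reduction and classical
    limit commute as functors on the bicategory of coisotropic pairs
    of algebras. We derive their theorem from the same lemma that
    defines these functors: passing to quotients is functorial, however
    the quotients are realized. The lemma joins the two composites
    into a single functor on a cylinder, whose two ends are
    equivalent. The natural transformations and modifications of the
    original proof then come out with all their coherence conditions
    already satisfied.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A coisotropic submanifold of a Poisson manifold models a system with
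first-class constraints in the sense of Dirac \cite{dirac}. The
observables of the reduced system form a quotient: one divides the
Poisson normalizer of the vanishing ideal by that ideal. In deformation
quantization \cite{bayen} there is a parallel recipe with a left ideal
and its associative normalizer, see e.g. \cite{bhw}. In both cases the
last step only involves an algebra $A_\N$ with a two-sided ideal $A_0$.

Dippell, Esposito and Waldmann \cite{dew} call $(A_\N, A_0)$ a
\emph{coisotropic pair}. In order to follow Morita equivalence through
reduction, they arrange such pairs and their bimodules into a
bicategory $\CBimod$, from which reduction is a functor to the
bicategory $\Bimod$ of algebras and bimodules. Over a ring
$R[[\lambda]]$ of formal power series one can also divide by $\lambda$.
This is the classical limit, which was used for ordinary bimodules in
\cite{bw}. The main result of \cite{dew}, Theorem~7.13 there, says that
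\begin{equation}
    \label{eq:Square}
    \begin{tikzcd}
        \CBimod_{R[[\lambda]]} \arrow{r}{\cl} \arrow{d}[swap]{\red}
        & \CBimod_R \arrow{d}{\red} \\
        \Bimod_{R[[\lambda]]} \arrow{r}{\cl}
        & \Bimod_R
    \end{tikzcd}
\end{equation}
commutes up to natural transformations $\mu$ and $\hat\mu$ which are
mutually inverse up to invertible modifications.

Once the functors are available, the proof in \cite{dew} passes through
seven further statements, Proposition~7.3 and Lemmas~7.7--7.12. It
builds comparison isomorphisms for algebras and for bimodules, converts
the former into twisted bimodules, checks naturality and coherence of
$\mu$, does the same for $\hat\mu$, and constructs the two
modifications. Later work \cite{dew2, dippell} develops reduction in
the language of monoidal categories, but we know of no other published
proof of the theorem. A conceivable alternative is to extend all four
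functors to double categories, to verify that the comparison
isomorphisms form a vertical transformation, and to lift it with the
theory of companions of Shulman and Wester Hansen
\cite{shulman, hansen.shulman}.

The aim of this note is to show that none of these steps is needed. The
only statement for which coherence has to be checked on bimodules is
that forming quotients is a functor, and this is required just to write
down \eqref{eq:Square}. We observe that its proof lets us realize each
quotient by an arbitrary surjection with the correct kernel, with
\emph{no compatibility} between the choices. Both routes through
\eqref{eq:Square} realize the quotient of a pair $(X_\N, X_0)$ by
$X_0 + \lambda X_\N$. We may therefore use the two routes on the two
ends of the cylinder $\CBimod_{R[[\lambda]]} \times \{1 \cong 2\}$ and
still obtain one functor. Its restrictions to the ends are equivalent
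because $1 \cong 2$, and this is the theorem. The equivalence obtained
in this way is exactly the one of \cite{dew}.

The categorical ingredients are old. Regarding a natural transformation
as a functor on a cylinder is a classical device, see Segal
\cite[\S2]{segal} and, for a lax two-dimensional version, Lack
\cite[\S5]{lack}. Treating all realizations of a universal construction
at once is the idea behind Makkai's anafunctors \cite{makkai}. We also
use the textbook fact that composition with a functor preserves
equivalences of functors, whose formal proof is included. Our
contribution is only the resulting short argument. From \cite{dew} we
take the definitions but no results.

Section~\ref{sec:Preliminaries} recalls coisotropic pairs and their
bimodules. The lemma on quotients is proved in
Section~\ref{sec:Reduction}, and the theorem in
Section~\ref{sec:ClassicalLimit}. Appendix~\ref{sec:Bicategories} holds
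the standard material on bicategories.

\section{Preliminaries}
\label{sec:Preliminaries}

Let $\Bbbk$ be a commutative unital ring. Algebras over $\Bbbk$ are
associative and unital, possibly zero. Bimodules are unital, with
$\Bbbk$ acting centrally. In $\Bimod_\Bbbk$ the 1-morphisms from $A$ to
$B$ are the $(B,A)$-bimodules, composed by the tensor product.

\begin{definition}[Coisotropic pairs and their bimodules, \cite{dew}]
    \label{definition:Pairs}
    \leavevmode
    \begin{enumerate}
    \item A coisotropic pair $A = (A_\N, A_0)$ consists of an algebra
        $A_\N$ and a two-sided ideal $A_0$ in it.
    \item A $(B,A)$-bimodule $E = (E_\N, E_0)$ consists of a
        $(B_\N, A_\N)$-bimodule $E_\N$ and a sub-bimodule $E_0$
        containing $B_0 E_\N + E_\N A_0$.
    \item A morphism $\Phi\colon E \to E'$ is a bimodule morphism
        $E_\N \to E'_\N$ with $\Phi(E_0) \subseteq E'_0$.
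    \item For a $(C,B)$-bimodule $F$, the tensor product $F \otimes E$
        has $\mathrm{N}$-component $F_\N \otimes_{B_\N} E_\N$. Its
        $0$-component is spanned by all $y \otimes x$ with $y \in F_0$
        or $x \in E_0$.
    \end{enumerate}
\end{definition}

These data form a bicategory $\CBimod_\Bbbk$ with $\Id_A = A$. Indeed,
the usual isomorphisms $\asso$, $\lid$ and $\rid$ of the
$\mathrm{N}$-components map $0$-components onto $0$-components. For
$\asso$, both are spanned by the triple tensors with some factor in a
$0$-component. For the other two we have
$B_\N E_0 + B_0 E_\N = E_0 = E_0 A_\N + E_\N A_0$. The axioms are
equations between maps of $\mathrm{N}$-components, so they are
inherited from $\Bimod_\Bbbk$.

Below, the letter $X$ stands for either an object or a 1-morphism.

\section{Reduction for Bimodules}
\label{sec:Reduction}

Reduction replaces $X$ by $X_\N / X_0$. We prove its functoriality for
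arbitrary realizations of the quotients. To allow one quotient to be
realized in several ways, we index the realizations by an auxiliary
bicategory $\mathfrak{D}$.

\begin{lemma}[Quotients]
    \label{lemma:Quotients}
    Let $\fU\colon \mathfrak{D} \to \CBimod_\Bbbk$ be a strict functor
    of bicategories. Write $\fU X = (X_\N, X_0)$, and write $\Phi$ for
    $\fU\Phi$. For every object and every 1-morphism $X$ of
    $\mathfrak{D}$ let a surjection of $\Bbbk$-modules
    \[
        X_\N \ni x \longmapsto [x] \in \Q X
    \]
    with kernel $X_0$ be given. Then there is exactly one way to make
    $\Q$ a functor $\mathfrak{D} \to \Bimod_\Bbbk$ whose products,
    actions, values on 2-morphisms and structure isomorphisms satisfy
    \begin{gather}
        \label{eq:Operations}
        [a][a'] = [aa'], \qquad
        [b][x][a] = [bxa], \qquad
        (\Q\Phi)[x] = [\Phi x], \\
        \label{eq:Structure}
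        \mm([y] \otimes [x]) = [y \otimes x], \qquad
        \uu[a] = [a].
    \end{gather}
\end{lemma}
\begin{proof}
    Uniqueness follows from surjectivity. The three formulas
    \eqref{eq:Operations} are well-defined by the first three parts of
    Definition~\ref{definition:Pairs}. The algebra and bimodule axioms,
    and functoriality in $\Phi$, descend along the surjections. The map
    $\uu\colon \Q A \to \Q(\Id_A)$ is a bimodule isomorphism since both
    sides are quotients of $A_\N$ by $A_0$.

    The class $[y \otimes x]$ vanishes if $y \in F_0$ or $x \in E_0$.
    Hence it depends only on $[y]$ and $[x]$, and it is bilinear and
    $\Q B$-balanced in them. This defines the bimodule morphism
    $\mm\colon \Q F \otimes_{\Q B} \Q E \to \Q(F \otimes E)$. In the
    other direction, the map $y \otimes x \mapsto [y] \otimes [x]$ on
    $F_\N \otimes_{B_\N} E_\N$ kills $(F \otimes E)_0$, so it descends
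    to an inverse of $\mm$.

    Finally, both $\mm \circ (\Q\Psi \otimes \Q\Phi)$ and
    $\Q(\Psi \otimes \Phi) \circ \mm$ send $[y] \otimes [x]$ to
    $[\Psi y \otimes \Phi x]$, so $\mm$ is natural. Both sides of
    \eqref{eq:FunctorAsso} send $([z] \otimes [y]) \otimes [x]$ to
    $[z \otimes (y \otimes x)]$. In the two equations
    \eqref{eq:FunctorUnit}, both sides send $[b] \otimes [x]$ to $[bx]$
    and $[x] \otimes [a]$ to $[xa]$, respectively.
\end{proof}

The choice $\fU = \id$ with the canonical projections gives the
reduction functor of \cite{dew},
\begin{equation}
    \red\colon \CBimod_\Bbbk \longrightarrow \Bimod_\Bbbk,
    \qquad
    \red(X) = X_\N / X_0.
\end{equation}

\section{Classical Limit}
\label{sec:ClassicalLimit}

Let $R$ be any commutative unital ring and put $K = R[[\lambda]]$. We
regard $R$-modules as $K$-modules killed by $\lambda$, so that
$\Bimod_R$ is a full sub-bicategory of $\Bimod_K$. Since $\lambda$ is a
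scalar,
\begin{equation}
    \Lambda X = (X_\N, X_0 + \lambda X_\N),
    \qquad
    \Lambda\Phi = \Phi
\end{equation}
turns pairs, bimodules and morphisms over $K$ into data of the same
kind. From
$\lambda y \otimes x = \lambda(y \otimes x) = y \otimes \lambda x$ we
get $\Lambda F \otimes \Lambda E = \Lambda(F \otimes E)$. Thus
$\Lambda$ is a strict endofunctor of $\CBimod_K$.

Applied to $\fU X = \Lambda(X, 0) = (X, \lambda X)$ and the canonical
projections, Lemma~\ref{lemma:Quotients} yields the classical limit
\begin{equation}
    \cl\colon \Bimod_K \longrightarrow \Bimod_R,
    \qquad
    \cl(X) = X / \lambda X.
\end{equation}
For pairs one applies this functor to $X_\N$ and records the image of
$X_0$, which in \cite{dew} is written as
$X_0 / (\lambda X_\N \cap X_0)$:
\begin{equation}
    \label{eq:ClPairs}
    \cl\colon \CBimod_K \longrightarrow \CBimod_R,
    \qquad
    \cl(X) = \big(X_\N / \lambda X_\N,\;
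    (X_0 + \lambda X_\N) / \lambda X_\N\big).
\end{equation}
The inclusions required in Definition~\ref{definition:Pairs} pass to
images, and $\uu$ is the identity. The isomorphism $\mm$ maps
$0$-component onto $0$-component, as these are spanned by the
$[y] \otimes [x]$ and the $[y \otimes x]$, respectively, with
$y \in F_0$ or $x \in E_0$. The axioms only involve
$\mathrm{N}$-components, so \eqref{eq:ClPairs} is a functor too. All
arrows of \eqref{eq:Square} are now defined.

\begin{theorem}[Dippell, Esposito, Waldmann]
    \label{theorem:Main}
    The functors $\cl \circ \red$ and $\red \circ \cl$ from
    $\CBimod_{R[[\lambda]]}$ to $\Bimod_R$ are equivalent. That is,
    there are natural transformations
    \[
        \mu\colon \cl \circ \red \Longrightarrow \red \circ \cl,
        \qquad
        \hat\mu\colon \red \circ \cl \Longrightarrow \cl \circ \red
    \]
    and invertible modifications
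    $\Gamma\colon \hat\mu \circ \mu \Rrightarrow \id$ and
    $\hat\Gamma\colon \mu \circ \hat\mu \Rrightarrow \id$.
\end{theorem}
\begin{proof}
    Put $\Q_1 = \cl \circ \red$ and $\Q_2 = \red \circ \cl$. Projecting
    twice gives surjections $X_\N \ni x \mapsto [x]_i \in \Q_i X$, and
    both have kernel $X_0 + \lambda X_\N$. Each $\Q_i$ satisfies
    \eqref{eq:Operations} and \eqref{eq:Structure} for
    $[\,\cdot\,]_i$, by using these formulas once for each of its two
    factors.

    Let $\mathbb{I}$ be the category with objects $1$, $2$ and exactly
    one morphism $i \to j$ for all $i, j$, viewed as a bicategory with
    only identity 2-morphisms. Apply Lemma~\ref{lemma:Quotients} to
    $\mathfrak{D} = \CBimod_K \times \mathbb{I}$ and
    $\fU = \Lambda \circ \mathrm{pr}_1$, taking $[\,\cdot\,]_i$ at the
    objects $(A, i)$ and at the 1-morphisms $(E, i \to j)$. This gives
    a functor
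    \[
        \Q\colon \CBimod_K \times \mathbb{I} \longrightarrow \Bimod_R.
    \]
    Let $\iota_i = (\id, \mathrm{const}_i)\colon \CBimod_K \to
    \mathfrak{D}$ be the inclusions of the two ends. Uniqueness in
    Lemma~\ref{lemma:Quotients}, for $\fU = \Lambda$, shows
    $\Q \circ \iota_i = \Q_i$. The functors $\iota_1$ and $\iota_2$ are
    equivalent, since their first components are equal and their second
    components are isomorphic via $1 \cong 2$. Composition with $\Q$
    preserves this equivalence (Lemma~\ref{lemma:Whiskering}), so
    $\Q_1 \simeq \Q_2$.
\end{proof}

\begin{remark}[Explicit formulas]
    The equivalence $\iota_1 \Rightarrow \iota_2$ has components
    $(\Id_A, 1 \to 2)$ and $\rid^{-1} \circ \lid$. Hence
    $\mu_A = \Q(\Id_A, 1 \to 2)$ is $\Q_1 A$, with $\Q_2 A$ acting from
    the left by $[a]_2 [a']_1 = [aa']_1$. Moreover,
    $\mu_E = \mm^{-1} \circ \Q(\rid^{-1} \circ \lid) \circ \mm$ and
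    $\Gamma_A = \uu^{-1} \circ \Q(\lid) \circ \mm$, which means
    \[
        \mu_E([b]_1 \otimes [x]_1) = [bx]_2 \otimes [1]_1,
        \qquad
        \Gamma_A([a]_2 \otimes [a']_1) = [aa']_1.
    \]
    Exchanging the subscripts gives $\hat\mu$ and $\hat\Gamma$. These
    are precisely the data of \cite[Lemmas~7.7--7.12]{dew}. As $\mu_A$
    and $\hat\mu_A$ are invertible bimodules, the equivalence restricts
    to the Picard bigroupoids, formed by the invertible 1- and
    2-morphisms.
\end{remark}

\appendix

\section{Bicategories}
\label{sec:Bicategories}

Everything in this appendix is standard, see
\cite{benabou, johnson.yau}, and the terminology follows \cite{dew}.
Composition of 1-morphisms is written $\otimes$, with constraints
$\asso\colon (h \otimes g) \otimes f \to h \otimes (g \otimes f)$,
$\lid\colon \Id \otimes f \to f$ and $\rid\colon f \otimes \Id \to f$.

A \emph{functor} (pseudofunctor) $\fS$ consists of a map on objects,
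functors on the hom-categories, natural isomorphisms
$\mm\colon \fS g \otimes \fS f \to \fS(g \otimes f)$ and isomorphisms
$\uu\colon \Id_{\fS A} \to \fS(\Id_A)$ such that
\begin{gather}
    \label{eq:FunctorAsso}
    \fS(\asso) \circ \mm \circ (\mm \otimes \id)
    = \mm \circ (\id \otimes \mm) \circ \asso, \\
    \label{eq:FunctorUnit}
    \fS(\lid) \circ \mm \circ (\uu \otimes \id) = \lid,
    \qquad
    \fS(\rid) \circ \mm \circ (\id \otimes \uu) = \rid.
\end{gather}
It is \emph{strict} if $\mm$ and $\uu$ are identities. The structure
isomorphisms of a composite $\Q \circ \fS$ are
$\Q(\mm^\fS) \circ \mm^\Q$ and $\Q(\uu^\fS) \circ \uu^\Q$.

A \emph{natural transformation} $\tau\colon \fS \Rightarrow \fT$
consists of 1-morphisms $\tau_A\colon \fS A \to \fT A$ and isomorphisms
$\tau_f\colon \tau_B \otimes \fS f \to \fT f \otimes \tau_A$, natural
in $f\colon A \to B$, such that
\begin{align*}
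    \tau_{g \otimes f} \circ (\id \otimes \mm^\fS)
    &= (\mm^\fT \otimes \id) \circ (\id \otimes \tau_f)
       \circ (\tau_g \otimes \id), \\
    \tau_{\Id_A} \circ (\id \otimes \uu^\fS)
    &= (\uu^\fT \otimes \id) \circ \lid^{-1} \circ \rid.
\end{align*}
Here and in the next sentence we suppress $\asso^{\pm 1}$. The identity
transformation has components $\Id_{\fS A}$ and $\rid^{-1} \circ \lid$,
and a composite $\sigma \circ \tau$ has components
$\sigma_A \otimes \tau_A$ and
$(\sigma_f \otimes \id) \circ (\id \otimes \tau_f)$. A
\emph{modification} $\Gamma\colon \tau \Rrightarrow \tau'$ consists of
2-morphisms $\Gamma_A\colon \tau_A \to \tau'_A$ with
$(\id \otimes \Gamma_A) \circ \tau_f = \tau'_f \circ (\Gamma_B \otimes
\id)$.

We call $\fS$ and $\fT$ \emph{equivalent}, $\fS \simeq \fT$, if there
are $\tau\colon \fS \Rightarrow \fT$ and
$\hat\tau\colon \fT \Rightarrow \fS$ with invertible modifications
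$\Gamma\colon \hat\tau \circ \tau \Rrightarrow \id$ and
$\hat\Gamma\colon \tau \circ \hat\tau \Rrightarrow \id$. Every functor
is equivalent to itself, with $\tau = \hat\tau = \id$ and
$\Gamma = \hat\Gamma = \lid$. For functors into a product of
bicategories all these notions are componentwise.

For the last fact we need, see \cite[Section~11.1]{johnson.yau} and
\cite[Appendix~A]{schommerpries}.

\begin{lemma}[Whiskering]
    \label{lemma:Whiskering}
    If $\fS \simeq \fT$ and $\Q$ is a functor defined on their common
    target, then $\Q \circ \fS \simeq \Q \circ \fT$.
\end{lemma}
\begin{proof}
    Consider bracketed words built from composable 1-morphisms, the
    letters, and from formal identities. For a word $w$ let $w^\Q$
    arise by applying $\Q$ to every letter. Define isomorphisms
    $c_w\colon w^\Q \to \Q(w)$ by $c_f = \id$ for a letter $f$,
    $c_{\Id} = \uu$ and $c_{v \otimes w} = \mm \circ (c_v \otimes c_w)$.
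    For a 2-morphism $\alpha\colon v \to w$ put
    $\alpha^\Q = c_w^{-1} \circ \Q(\alpha) \circ c_v$. This operation
    preserves identities and $\circ$. It preserves $\otimes$ by
    naturality of $\mm$, and it preserves $\asso$, $\lid$, $\rid$ by
    their naturality together with \eqref{eq:FunctorAsso} and
    \eqref{eq:FunctorUnit}.

    Take $\tau_A$, $\hat\tau_A$ and all $\fS f$, $\fT f$ as letters.
    Then the operation sends $\fS\Phi$, $\mm^\fS$, $\uu^\fS$ to the
    corresponding data of $\Q \circ \fS$, and likewise for $\fT$. Each
    condition on $(\tau, \hat\tau, \Gamma, \hat\Gamma)$ is an equation
    formed with the operations just listed. It is therefore carried to
    the same condition on the data $(\Q\tau_A, \tau_f^\Q)$,
    $(\Q\hat\tau_A, \hat\tau_f^\Q)$, $\Gamma_A^\Q$, $\hat\Gamma_A^\Q$.
\end{proof}

\end{document}
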